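\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fri}{\mathfrak{i}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theo}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{exa}[theo]{Example}
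\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{Enhanced Leibniz Algebras:\\ Classification and Equivalence with\\ Central Lie 2-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify enhanced Leibniz algebras (ELAs) over any field of characteristic different from $2$. Up to isomorphism, an ELA is a Lie algebra $\g$, a $\g$-module $\W$, a space $\U\subset\W$ of invariants, and an orbit of the automorphism group of these data in a relative Lie algebra cohomology group. This sharpens the structure theorem of Strobl and Wagemann.

We then determine the image and the fibres of their functor from ELAs to Lie 2-algebras. Once weak equivalences are inverted, it becomes an equivalence with the homotopy category of central Lie 2-algebras. The same holds with all objects finite-dimensional. In particular, every class in $H^3(\g,\U)$, for $\g$ and $\U$ finite-dimensional, is the anomaly class of a finite-dimensional ELA, whether or not it comes from an invariant bilinear form. This answers the question of Strobl and Wagemann on skeletalization, strictification and classification.
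\end{abstract}

\section*{Introduction---Motivation}

An enhanced Leibniz algebra (ELA) is a Leibniz algebra $\V$ together with a linear map $t\colon\W\to\V$ and a $\W$-valued product $\circ$ which lifts the squares $[v,v]$ along $t$. Strobl \cite{Str} met this structure in gauge theories of a $\V$-valued 1-form $A$ and a $\W$-valued 2-form $B$, with field strengths
$$F=\dd A+\tfrac12\{A,A\}-t(B),\qquad G=\dd B+A\ast B-\tfrac16\gamma(A,A,A)-A\circ F .$$
Here $(t,\{\cdot,\cdot\},\ast,\gamma)$ is a Lie 2-algebra. A functional of Yang--Mills type requires $G$ to transform into itself without the constraint $F=0$, and this happens exactly when the Lie 2-algebra is induced by an ELA with product $\circ$. One therefore wants to know all ELAs, and to know which Lie 2-algebras they induce.

Strobl and Wagemann \cite[Theorem 2.14]{SW} describe an ELA by its Leibniz algebra, an ideal in it, and a class $[\Delta]$ in a complex built from that Leibniz algebra. As they point out in their appendix, this does not yet parametrize isomorphism classes. They also make the passage to Lie 2-algebras into a functor $\cF$, and show that it is not full, and neither injective nor surjective on objects. In \cite[Remark 3.15]{SW} they ask whether the skeletalization, strictification and classification of Lie 2-algebras have counterparts for ELAs which are compatible with $\cF$.

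Later work extended ELAs to longer complexes \cite{BH} and related them to differential graded Lie algebras \cite{LP} and, in \cite{BKS}, to Roytenberg's hemistrict Lie 2-algebras \cite{Roy}. The result closest to ours is due to Ludewig and Waldorf \cite{LW}, who build on \cite{TD}. Put $\g=\V/\im t$ and $\U=\ker t$, and call a Lie 2-algebra \emph{central} if $\g$ acts trivially on $\U$. They classify the infinitesimal adjustments of a central crossed module, and show that one exists if and only if the class of the crossed module in $H^3(\g,\U)$ comes from an invariant symmetric bilinear form. Such adjustments are ELAs in which a certain action of $\g$ on $\W$ is trivial (Remark \ref{remLW}). We show that for general ELAs the obstruction disappears, even in finite dimension. By comparison, finite-dimensional crossed modules do not realize all classes \cite{Hoc}.

In \emph{Section 1} we attach to an ELA its frame $T=(\g,\W,\U)$, and to a frame a vector space $\cE(T)$ which lies in an exact sequence
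$$H^2(\g,\U)\to\Ext^1_\g(\g,\W)\to\cE(T)\to H^3(\g,\U)\to\Ext^2_\g(\g,\W).$$

In \emph{Section 2} we prove that the isomorphism classes of ELAs with frame $T$ are the orbits of $\Aut(T)$ in $\cE(T)$ (Theorem \ref{structure}). The method is to make $\circ$ vanish on $\im t\otimes\V$, where \cite{SW} makes it symmetric. The bracket and the product are then encoded by one cochain, and the axioms become one linear condition on it.

In \emph{Section 3} we show that a Lie 2-algebra is induced by an ELA if and only if it is central and the rank of $t$ is at least a number $r$ which depends only on $(\g,\U,[\gamma])$. This number is finite whenever $\dim\g$ is (Theorem \ref{range}). We deduce that $\cF$ induces an equivalence of homotopy categories (Theorem \ref{equivalence}), and answer the question of \cite{SW} in Corollary \ref{answers}. Our bound on $r$ in characteristic $0$ is exponential in $\dim\g$, and we do not claim that it is optimal. A polynomial bound would give a polynomial bound in Ado's theorem (Remark \ref{remAdo}). \emph{Appendix A} computes $r$ exactly for abelian $\g$ and $\dim\U=1$.

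\section{Enhanced Leibniz algebras and their frames}

The ground field $\K$ has characteristic $\neq2$. Dimensions are arbitrary unless stated otherwise.

\begin{defi}[\cite{Str,SW}]
An \emph{ELA} consists of a linear map $t\colon\W\to\V$, a bracket on $\V$ with $[u,[v,z]]=[[u,v],z]+[v,[u,z]]$, and a bilinear map $\circ\colon\V\times\V\to\W$. With $\langle u,v\rangle:=u\circ v+v\circ u$, one requires for all $u,v\in\V$ and $w\in\W$
\begin{align*}
&\text{(a)}\ \ [tw,v]=0, &&\text{(b)}\ \ tw\circ tw=0,\\
&\text{(c)}\ \ \langle u,[v,v]\rangle=\langle v,[u,v]\rangle, &&\text{(d)}\ \ [v,v]=t(v\circ v).
\end{align*}
A \emph{morphism} is a pair of linear maps $\varphi\colon\W\to\W'$, $\psi\colon\V\to\V'$ with $t'\varphi=\psi t$, $\psi[u,v]=[\psi u,\psi v]'$ and $\varphi\langle u,v\rangle=\langle\psi u,\psi v\rangle'$.
\end{defi}

Adding a map $\beta\colon\Lambda^2\V\to\W$ to $\circ$ gives a new ELA, the \emph{$\beta$-transform}, which is isomorphic to the old one through $(\id,\id)$. By symmetrizing source and target, one writes any morphism as a composite of two $\beta$-transforms and a morphism preserving $\circ$. So this is the category \textbf{ELeib} of \cite[Definition 1.12, Proposition 1.13]{SW}.

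By \cite[Proposition 1.18]{SW}, the quotient $\g:=\V/\im t$ is a Lie algebra. If $\theta\colon\V\to\g$ is the projection, then
\begin{equation}\label{actions}
\theta u\cdot v:=[u,v],\qquad \theta u\cdot w:=\langle u,tw\rangle
\end{equation}
are representations of $\g$ on $\V$ and $\W$, and $t$ is equivariant. The action on $\U:=\ker t$ is trivial.

\begin{defi}
A \emph{frame} is a triple $T=(\g,\W,\U)$ of a Lie algebra $\g$, a $\g$-module $\W$ and a subspace $\U\subset\W^\g$. A morphism of frames is a pair $(f,\varphi)$ of a Lie algebra morphism $f\colon\g\to\g'$ and a linear map $\varphi\colon\W\to\W'$ with $\varphi(x\cdot w)=fx\cdot\varphi w$ and $\varphi(\U)\subset\U'$.
\end{defi}

Every ELA thus has a frame. For any frame let $C^p:=C^p(\g,\Hom(\g,\W))$ be the Chevalley--Eilenberg complex, whose cohomology is $\Ext^p_\g(\g,\W)$. We write its elements as maps $\Lambda^p\g\otimes\g\to\W$. In the lowest degrees the differential is
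\begin{align}
\dd k(x,y)&=x\cdot k(y)-k([x,y]),\nonumber\\
\dd c(x,y,z)&=x\cdot c(y,z)-y\cdot c(x,z)\nonumber\\
&\qquad+c(x,[y,z])-c(y,[x,z])-c([x,y],z).\label{dc}
\end{align}
Let $A^p:=\Hom(\Lambda^{p+1}\g,\U)\subset C^p$ for $p\ge0$. On $A^p$ the terms involving the action on $\W$ vanish, and the remaining ones add up to the Chevalley--Eilenberg differential $\delta$ with trivial coefficients $\U$. Hence $A^\bullet$ is a subcomplex, and $H^p(A^\bullet)=H^{p+1}(\g,\U)$ for $p\geq 1$.

\begin{defi}
A map $c\colon\g\otimes\g\to\W$ is \emph{admissible} if $\dd c$ is alternating and takes values in $\U$. We put
$$\cE(T):=H^1(C^\bullet/A^\bullet)=\frac{\{c\text{ admissible}\}}{\dd\Hom(\g,\W)+\Hom(\Lambda^2\g,\U)}.$$
\end{defi}

The long exact sequence of the pair contains
\begin{equation}\label{les}
H^2(\g,\U)\to\Ext^1_\g(\g,\W)\to\cE(T)\xrightarrow{\ \chi\ }H^3(\g,\U)\xrightarrow{\ \iota_\W\ }\Ext^2_\g(\g,\W),
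\end{equation}
where we choose the sign $\chi[c]=-[\dd c]$.

\begin{exa}\label{koszul}
Let $\W=\U$. Every class in $\cE(T)$ has a unique symmetric representative $c$. By \eqref{dc}, a symmetric $c$ is admissible if and only if it is invariant, and then $\dd c(x,y,z)=c([x,y],z)$. The classes of such 3-cocycles will be called \emph{Koszul classes}. For $\W=\U=\K$ the sequence \eqref{les} is known, see \cite[Proposition 7.2]{NW} and compare \cite{Pir}.
\end{exa}

\section{Normal forms and structure theorem}

Let $T$ be a frame and $c\colon\g\otimes\g\to\W$ a linear map. Put $\V:=\g\oplus\W/\U$ and $tw:=(0,\bar w)$, where the bar denotes the class modulo $\U$. For $u=(x,\bar w)$ and $v=(y,\bar w')$ define
\begin{equation}\label{normal}
u\circ v:=x\cdot w'+c(x,y),\qquad [u,v]:=\big([x,y],\overline{u\circ v}\big).
\end{equation}
These formulas are well defined because $\U\subset\W^\g$. We denote the resulting structure by $E(c)$.

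\begin{lem}\label{admissible}
$E(c)$ is an ELA if and only if $c$ is admissible. Its frame is then $T$.
\end{lem}

\begin{proof}
We have $tw\circ v=0$ for all $v$, which gives (a) and (b). Property (d) is immediate. Let $v_1,v_2,v_3\in\V$ have $\g$-components $x,y,z$. Since $\W$ is a $\g$-module,
\begin{equation}\label{key}
v_1\circ[v_2,v_3]-[v_1,v_2]\circ v_3-v_2\circ[v_1,v_3]=\dd c(x,y,z).
\end{equation}
The defect of the Leibniz identity is therefore $t(\dd c(x,y,z))$. It vanishes if and only if $\dd c$ is $\U$-valued. As $[v_2,v_2]\circ v_1=0$, Equation \eqref{key} also gives
$$\langle v_1,[v_2,v_2]\rangle-\langle v_2,[v_1,v_2]\rangle=\dd c(x,y,y).$$
Now $\dd c$ is always alternating in its first two arguments, so (c) holds if and only if it is alternating in all three. Finally $\ker t=\U$ and $\langle(x,\bar w),tw'\rangle=x\cdot w'$.
\end{proof}

\begin{lem}\label{normalform}
Every ELA with frame $T$ is isomorphic to some $E(c)$.
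\end{lem}

\begin{proof}
Choose a linear section $\sigma$ of $\theta$, and identify $\g\oplus\W/\U$ with $\V$ by $(x,\bar w)\mapsto\sigma x+tw$. The expression $[\sigma x,\sigma y]-\sigma[x,y]-t(\sigma x\circ\sigma y)$ lies in $\im t$ and is alternating by (d). So it equals $t\omega(x,y)$ for some $\omega\colon\Lambda^2\g\to\W$. Put $c(x,y):=\sigma x\circ\sigma y+\omega(x,y)$. From (a), (b) and \eqref{actions} we get
\begin{align*}
[\sigma x+tw,\sigma y+tw']&=\sigma[x,y]+t\big(x\cdot w'+c(x,y)\big),\\
\langle\sigma x+tw,\sigma y+tw'\rangle&=x\cdot w'+y\cdot w+c(x,y)+c(y,x).
\end{align*}
These are the bracket and the pairing of $E(c)$.
\end{proof}

\begin{lem}\label{morphisms}
The morphisms $E(c)\to E(c')$ are given by the triples $(f,\varphi,k)$, where $(f,\varphi)$ is a morphism of frames and $k\colon\g\to\W'$ is a linear map such that
\begin{equation}\label{b}
b:=f^*c'-\varphi c+\dd k\ \in\ \Hom(\Lambda^2\g,\U').
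\end{equation}
Here $\g$ acts on $\W'$ through $f$, and $\psi(x,\bar w)=(fx,\overline{\varphi w+kx})$. The morphism determines $f$ and $\varphi$, and it determines $k$ up to a map $\g\to\U'$. Composition is
$$(f',\varphi',k')(f,\varphi,k)=(f'f,\varphi'\varphi,\varphi'k+k'f).$$
\end{lem}

\begin{proof}
The equation $t'\varphi=\psi t$ says that $\varphi(\U)\subset\U'$ and that $\psi$ has the stated form for some linear maps $f$ and $k$. Define $b$ by \eqref{b}, with $\dd k(x,y)=fx\cdot ky-k[x,y]$. For $u=(x,\bar w)$ and $v=(y,\bar w')$ put
\begin{equation}\label{beta}
\beta(u,v):=\psi u\circ'\psi v-\varphi(u\circ v)=fx\cdot\varphi w'-\varphi(x\cdot w')+b(x,y)+k[x,y].
\end{equation}
The pairings are preserved if and only if $\beta$ is antisymmetric. Since $\beta$ vanishes for $x=0$, it must then vanish for $y=0$. So antisymmetry of $\beta$ means that $\varphi$ is equivariant and $b$ is antisymmetric. Granted this,
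$$[\psi u,\psi v]'-\psi[u,v]=\big([fx,fy]-f[x,y],\ \overline{b(x,y)}\big),$$
which vanishes if and only if $f$ is a Lie algebra morphism and $b$ is $\U'$-valued. The other assertions follow from the formula for $\psi$.
\end{proof}

These three lemmas give the classification up to isomorphism. The group $\Aut(T)$ acts linearly on $\cE(T)$ by $(f,\varphi)\cdot[c]=[\varphi\,(f^{-1})^*c]$.

\begin{theo}\label{structure}
Let $T=(\g,\W,\U)$ be a frame. Then $c\mapsto E(c)$ induces a bijection
$$\cE(T)/\Aut(T)\ \xrightarrow{\ \sim\ }\ \{\text{ELAs with frame isomorphic to }T\}/\text{isomorphism},$$
and $\cE(T)$ lies in the exact sequence \eqref{les}. The automorphism group of $E(c)$ is an extension of the stabilizer of $[c]$ in $\Aut(T)$ by the abelian group $H^0(C^\bullet/A^\bullet)$.
\end{theo}

\begin{proof}
By Lemmas \ref{admissible} and \ref{normalform}, the $E(c)$ with admissible $c$ exhaust the isomorphism classes. A morphism $(f,\varphi,k)$ is invertible exactly when $(f,\varphi)$ is an isomorphism of frames. By \eqref{b}, an element $(f,\varphi)\in\Aut(T)$ lifts to a morphism $E(c)\to E(c')$ if and only if $[f^*c']=[\varphi c]$ in $\cE(T)$. This gives the bijection, and shows that $\Aut E(c)$ maps onto the stabilizer. The kernel consists of the $(\id,\id,k)$ with $\dd k\in A^1$ and $k$ taken modulo $A^0$. These compose by addition.
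\end{proof}

\begin{rem}
After a choice of complement to $\U$ in $\W$, the data of \cite[Remark 2.15]{SW} are recovered as follows. The ideal is $\W/\U$, and the Leibniz cocycle is $c$ modulo $\U$. The form $\Delta_\g$ is the symmetric part of the $\U$-component of $c$, and $2\Delta_{mix}$ is the $\U$-component of the action on $\W$. The cocycle equation of \cite{SW} contains products of $\Delta_{mix}$ with the Leibniz cocycle. It has become linear because $\Delta_{mix}$ is now part of the module structure.
\end{rem}

An ELA is \emph{quadratic} if $\V$ and $\W$ carry non-degenerate symmetric bilinear forms which are invariant under \eqref{actions}, and \emph{positive} if these are scalar products. The following shows that the mixed term in \cite[Proposition 2.19]{SW} can always be taken to be zero.

\begin{prop}\label{positive}
A finite-dimensional real ELA admits a positive quadratic structure if and only if it is isomorphic to an $E(c)$ for which $\W=\U\oplus\fri$ as a module, $\g$ and $\fri$ have invariant scalar products, and $c$ is a symmetric invariant form with values in $\U$.
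\end{prop}

\begin{proof}
Given the scalar products, take $\fri:=\U^\perp$, and in Lemma \ref{normalform} take the section $\sigma$ with image $(\im t)^\perp$. It is equivariant, so $\g$ inherits an invariant scalar product and $tc(x,y)=[\sigma x,\sigma y]-\sigma[x,y]=0$. Thus $c$ is $\U$-valued, and Example \ref{koszul} applies. Conversely, such an $E(c)$ has $\V\cong\g\oplus\fri$ as a module.
\end{proof}

\section{The Lie 2-algebras induced by ELAs}

A \emph{Lie 2-algebra} \cite{BC} consists of a linear map $t\colon\W\to\V$, an alternating bracket $\{\cdot,\cdot\}$ on $\V$, an operation $\ast\colon\V\otimes\W\to\W$ and an anomaly $\gamma\colon\Lambda^3\V\to\W$. They satisfy
\begin{gather*}
t(v\ast w)=\{v,tw\},\qquad tw\ast w'=-tw'\ast w,\qquad t\gamma(u,v,z)=\textstyle\sum_{\rm cyc}\{u,\{v,z\}\},\\
\gamma(u,v,tw)=u\ast(v\ast w)-v\ast(u\ast w)-\{u,v\}\ast w,
\end{gather*}
and the Chevalley--Eilenberg formula built from $\{\cdot,\cdot\}$ and $\ast$ annihilates $\gamma$. It is \emph{central} if $\V\ast\ker t=0$, \emph{skeletal} if $t=0$, and \emph{strict} (a crossed module) if $\gamma=0$.

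A morphism is a chain map $(\varphi,\psi)$ together with $\beta\colon\Lambda^2\V\to\W'$ such that
\begin{gather*}
\{\psi u,\psi v\}'=\psi\{u,v\}-t'\beta(u,v),\qquad \psi v\ast'\varphi w=\varphi(v\ast w)-\beta(v,tw),\\
\gamma'(\psi u,\psi v,\psi z)=\varphi\gamma(u,v,z)-\textstyle\sum_{\rm cyc}\big(\psi u\ast'\beta(v,z)+\beta(u,\{v,z\})\big).
\end{gather*}
A composite has third component $\varphi'\beta+\psi^*\beta'$. For $\varphi=\id$, $\psi=\id$ and any $\beta$, these equations define a new, isomorphic Lie 2-algebra, the $\beta$-transform \cite{GS,SW}. Two parallel morphisms are \emph{homotopic} if there is a linear map $h\colon\V\to\W'$ with $\varphi_1-\varphi_0=ht$, $\psi_1-\psi_0=t'h$ and
$$(\beta_1-\beta_0)(u,v)=h\{u,v\}-\psi_0u\ast'hv+\psi_1v\ast'hu .$$
Central Lie 2-algebras and homotopy classes of morphisms form a category, which we denote by $\mathbf{Ho}$.

By \cite[Theorem 3.6]{SW}, an ELA $E$ induces a Lie 2-algebra $\cF(E)$ on the same complex:
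\begin{equation}\label{F}
\begin{aligned}
\{u,v\}&=[u,v]-t(u\circ v),\qquad v\ast w=tw\circ v,\\
\gamma(u,v,z)&=-u\circ[v,z]+[u,v]\circ z+v\circ[u,z]\\
&\quad\,-t(v\circ z)\circ u-t(u\circ v)\circ z+t(u\circ z)\circ v.
\end{aligned}
\end{equation}
The functor $\cF$ takes $\beta$-transforms to $\beta$-transforms. It sends a morphism $(\varphi,\psi)$ to $(\varphi,\psi,\beta)$ with $\beta(u,v)=\psi u\circ'\psi v-\varphi(u\circ v)$. The formula for $\ast$ shows that $\cF(E)$ is central.

Let $\g$ be a Lie algebra, $\U\subset\W$ vector spaces, and $\gamma\colon\Lambda^3\g\to\U$ a $\delta$-cocycle. The \emph{standard} Lie 2-algebra $L(\g,\W,\U,\gamma)$ has
$$\V=\g\oplus\W/\U,\quad tw=(0,\bar w),\quad \{(x,\bar w),(y,\bar w')\}=([x,y],0),\quad \ast=0,$$
and its anomaly is the pullback of $\gamma$. Equations \eqref{normal}, \eqref{key} and \eqref{F} give
\begin{equation}\label{FEc}
\cF(E(c))=L(\g,\W,\U,-\dd c).
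\end{equation}
The next lemma is the usual reduction to a skeletal model, compare \cite{BC}.

\begin{lem}\label{standard}
Every central Lie 2-algebra is isomorphic to a standard one. The inclusion $i\colon L(\g,\U,\U,\gamma)\to L(\g,\W,\U,\gamma)$ is invertible in $\mathbf{Ho}$. Its inverse is $(\rho,\theta,0)$, for any linear retraction $\rho\colon\W\to\U$.
\end{lem}

\begin{proof}
Choose a section $\sigma$ of $\theta\colon\V\to\g=\V/\im t$. Define an alternating $\beta$ by $\beta(v,tw)=v\ast w$ and by a choice of $\beta(\sigma x,\sigma y)$ with $t\beta(\sigma x,\sigma y)=\{\sigma x,\sigma y\}-\sigma[x,y]$. The first rule is well defined by centrality, and it is antisymmetric on $\im t$ since $tw\ast w'=-tw'\ast w$. The $\beta$-transform has $\ast=0$ and bracket $\sigma[\theta u,\theta v]$. By the axioms, its anomaly is $\U$-valued, vanishes on $\im t$ and is a cocycle. So it is standard.

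The map $(\rho,\theta,0)$ is a left inverse of $i$, and $h(x,\bar w)=w-\rho w$ is a homotopy from the other composite to the identity.
\end{proof}

The resulting class $[\gamma]\in H^3(\g,\U)$ is the Baez--Crans class of the Lie 2-algebra. For $\cF(E)$ we call it the \emph{anomaly class} of $E$. By \eqref{FEc}, the anomaly class of $E(c)$ is $\chi[c]$.

\begin{defi}
For $[\gamma]\in H^3(\g,\U)$, let $r[\gamma]$ be the least value of $\dim\W/\U$ among the frames $(\g,\W,\U)$ with $\iota_\W[\gamma]=0$.
\end{defi}

That such frames exist is part of the next theorem. By Example \ref{koszul}, $r[\gamma]=0$ if and only if $[\gamma]$ is a Koszul class.

\begin{theo}\label{range}
\begin{enumerate}
\item[(1)] A Lie 2-algebra is equal to $\cF(E)$ for some ELA $E$ if and only if it is central and $\rk t\ge r[\gamma]$.
\item[(2)] The ELAs with $\cF(E)=L(\g,\W,\U,\gamma)$ are the $E(c)$, where $\W$ carries any $\g$-module structure with $\U\subset\W^\g$ and $c$ is any solution of $\dd c=-\gamma$.
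\item[(3)] One always has $r[\gamma]\le\max(\aleph_0,\dim\g)$. If $n=\dim\g$ is finite, then $r[\gamma]$ is finite, and in characteristic $0$
$$r[\gamma]\le\ell\,n\binom{3n}{n},\qquad \ell:=\min\big(\dim\U,\dim H^3(\g,\K)\big).$$
\end{enumerate}
\end{theo}

The reason for finiteness is that $\iota_\W$ lowers the cohomological degree from $3$ to $2$. A class of degree $3$ need not vanish in any larger finite-dimensional module \cite{Hoc}. A class of degree $2$ always does, by a theorem of Iwasawa \cite{Iwa}. To obtain the bound we include a proof of that theorem, which uses devices of Birkhoff \cite{Bir} and Jacobson \cite[Chapter VI]{Jac}.

\begin{lem}\label{efface}
Let $M$ be a $\g$-module and $\xi\in H^2(\g,M)$. Then $\xi$ vanishes in some module $M'\supset M$ with $\dim M'/M\le\max(\aleph_0,\dim\g)$. If $n=\dim\g$ and $N=n+\dim M$ are finite, then $M'$ can be chosen finite-dimensional, with $\dim M'/M\le\binom{n+N}{n}$ in characteristic $0$.
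\end{lem}

\begin{proof}
Let $0\to M\to\fe\to\g\to0$ be the abelian extension with class $\xi$. It suffices to find an $\fe$-module $M'$ on which $M$ acts trivially, and a 1-cocycle $D\colon\fe\to M'$ which is injective on $M$. Indeed, $D|_M$ is then equivariant, and for a linear section $s\colon\g\to\fe$ the cocycle $D([sx,sy]-s[x,y])$ is the coboundary of $Ds$.

Let $\fn$ be a Lie algebra with abelian ideal $M$, and let $I\subset\cU(\fn)$ be the augmentation ideal of its enveloping algebra. Choose an ordered basis of $\fn$ which starts with a basis $(m_i)$ of $M$ and continues with vectors $(x_j)$. The subspace $MI$ is a left ideal. By the Poincar\'e--Birkhoff--Witt theorem, it is spanned by the ordered monomials of length at least $2$ which contain some $m_i$. Hence, as a vector space,
$$I/MI=M\oplus\operatorname{span}\{\text{non-constant ordered monomials in the }x_j\}.$$
Under left multiplication $M$ acts trivially on $I/MI$, and the natural map $\fn\to I/MI$ is a 1-cocycle. Taking $\fn=\fe$ proves the first assertion. From now on $\fe$ has finite dimension $N$.

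\emph{Characteristic $p>0$.} Take $\fn=\fe$. The operators $(\operatorname{ad}x_j)^{p^k}$, $k\geq0$, are linearly dependent. So some non-zero linear combination $z_j$ of the $x_j^{p^k}$ is central in $\cU(\fe)$. The products $m^b\prod_jx_j^{a_j}z_j^{q_j}$, with $m^b$ a monomial in the $m_i$ and $0\le a_j<\deg z_j$, form a basis of $\cU(\fe)$. The ideal $J\subset I$ generated by the $z_j$ is spanned by those with $q\ne0$. The space $MI$ is spanned by those with $b\ne0$, other than the $m_i$ themselves. Therefore $M':=I/(MI+J)$ is finite-dimensional and contains $M$.

\emph{Characteristic $0$.} By Ado's theorem \cite[\S7]{Bou}, $\fe$ has a faithful matrix representation in which the nilradical, hence $M$, consists of nilpotent matrices. Let $\hat\fe$ be the algebraic hull of $\fe$. We use the following facts from \cite{Che}.
\begin{itemize}
\item Ideals of $\fe$ are ideals of $\hat\fe$, and $[\hat\fe,\hat\fe]=[\fe,\fe]$.
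\item $\hat\fe=\fp\ltimes\fn$, where $\fp$ is algebraic and $\fn$ is the largest ideal consisting of nilpotent matrices.
\item A Lie algebra of nilpotent matrices is algebraic, and so is a Lie algebra generated by algebraic subalgebras.
\end{itemize}
In particular $M\subset\fn$. The space $\fp+\fe$ contains $[\hat\fe,\hat\fe]$, so it is a subalgebra. It is the sum of $\fp$ and a subalgebra of $\fn$, so it is algebraic and equals $\hat\fe$. Thus $\dim\fn\le N$.

Choose the basis $(m_i,x_j)$ of $\fn$ adapted also to the lower central series. Give a basis vector the weight $k$ if it lies in the $k$-th term of the series but not in the next one. All weights are at most $N$. A vector of weight $k$ lies in $I^k$, and reordering a product never lowers its total weight. Hence $I^{N+1}$ is spanned by the ordered monomials of weight greater than $N$. It follows that $M':=I/(MI+I^{N+1})$ contains $M$. The quotient $M'/M$ is spanned by monomials of degree at most $N$ in at most $n$ variables $x_j$, which gives the bound. Let $\fp$ act on $M'$ by the adjoint derivations and $\fn$ by left multiplication. Then $M'$ is an $\hat\fe$-module, and the composite of the projection $\hat\fe\to\fn$ with $\fn\to M'$ is a 1-cocycle. Its restriction to $\fe$ is the required $D$.
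\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
(3) View $\gamma$ as a 2-cocycle with values in $M:=\Hom(\g,\U)$, and choose $M'\supset M$ by Lemma \ref{efface}. Let $\W$ be the pushout of the two module maps
$$\U\xleftarrow{\ \text{evaluation}\ }M\otimes\g\hookrightarrow M'\otimes\g .$$
Then $\U\subset\W^\g$ and $\W/\U\cong(M'/M)\otimes\g$. The map $M'\otimes\g\to\W$ yields a module map $M'\to\Hom(\g,\W)$ which extends the inclusion of $M$. Therefore $\iota_\W[\gamma]=0$, and the first bound follows.

If $n$ is finite, then $H^3(\g,\U)=H^3(\g,\K)\otimes\U$, so $[\gamma]=\sum_{j=1}^\ell[\gamma_j]\otimes u_j$. Apply the construction to each $\gamma_j$, for which $N=2n$, to get frames $(\g,\W_j,\K)$. Now push out $\bigoplus_j\W_j$ along the map $\K^\ell\to\U$ given by the $u_j$. The resulting frame has $\iota_\W[\gamma]=0$ and $\W/\U\cong\bigoplus_j\W_j/\K$, which gives the other two assertions.

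(2) These $E(c)$ have the required image by \eqref{FEc}. Conversely, let $\cF(E)=L(\g,\W,\U,\gamma)$. Then $tw\circ v=v\ast w=0$. With $c(x,y):=(x,0)\circ(y,0)$ and the action \eqref{actions}, the product is therefore the one in \eqref{normal}. So is the bracket $[u,v]=\{u,v\}+t(u\circ v)$. Hence $E=E(c)$, and $\dd c=-\gamma$.

(1) An isomorphism of Lie 2-algebras is a $\beta$-transform followed by a linear change of variables. Both operations lift to ELAs, so the image of $\cF$ is closed under isomorphism. Centrality is necessary, so by Lemma \ref{standard} we need only treat $L(\g,\W,\U,\gamma)$. By (2), it lies in the image if and only if $\W$ has a module structure with $\U\subset\W^\g$ and $\iota_\W[\gamma]=0$. Adding a trivial summand to a module preserves this property. So the condition is $\dim\W/\U\ge r[\gamma]$.
\end{proof}

Call a morphism of ELAs a \emph{weak equivalence} if it induces bijections on $\ker t$ and on $\V/\im t$. Let $Q\colon\mathbf{ELeib}\to\mathbf{ELeib}[\mathrm{we}^{-1}]$ be the localization at these morphisms. We come to the second main result.

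\begin{theo}\label{equivalence}
The functor $\cF$ induces an equivalence of categories
$$\mathbf{ELeib}[\mathrm{we}^{-1}]\ \xrightarrow{\ \sim\ }\ \mathbf{Ho}.$$
In the same way, the category of finite-dimensional ELAs, localized at its weak equivalences, is equivalent to the homotopy category of finite-dimensional central Lie 2-algebras.
\end{theo}

\begin{proof}
Every construction below preserves finite dimension, so we prove both statements together. Write $(\g,\U,\gamma)$ for $L(\g,\U,\U,\gamma)$. By Lemma \ref{standard}, $\mathbf{Ho}$ is equivalent to its full subcategory on these objects. By the definitions, a morphism $(\g,\U,\gamma)\to(\g',\U',\gamma')$ in $\mathbf{Ho}$ is a triple $(f,a,[b])$. Here $f\colon\g\to\g'$ is a Lie algebra morphism, $a\colon\U\to\U'$ is linear, and $b\colon\Lambda^2\g\to\U'$, taken modulo $\delta\Hom(\g,\U')$, satisfies
\begin{equation}\label{skeletalmor}
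f^*\gamma'=a\gamma-\delta b .
\end{equation}
It is invertible if and only if $f$ and $a$ are bijective.

By Lemma \ref{normalform} we may restrict to the ELAs $E(c)$. On these, conjugate $\cF$ by the isomorphisms $i$ of Lemma \ref{standard}. This gives a functor $\Phi\cong\cF$ with $\Phi(E(c))=(\g,\U,-\dd c)$. By \eqref{beta}, the third component of $\Phi(f,\varphi,k)$ is the class of $b-\delta(\rho'k)$, with $b$ as in \eqref{b}. Thus
$$\Phi(f,\varphi,k)=(f,\varphi|_\U,[b]).$$
In particular, $\Phi(\mu)$ is invertible exactly when $\mu$ is a weak equivalence, and $\Phi$ factors through $Q$. It is essentially surjective by Theorem \ref{range}. The rest is a calculus of fractions, in the manner of \cite{GZ}, based on two lemmas.

\begin{lem}\label{span}
For every $\nu\colon\Phi(E)\to\Phi(E')$ there are a weak equivalence $s\colon E_1\to E$ and a morphism $\mu\colon E_1\to E'$ with $\Phi(\mu)=\nu\,\Phi(s)$.
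\end{lem}

\begin{proof}
Let $E=E(c)$, $E'=E(c')$ and $\nu=(f,a,[b])$. Consider the frame $(\g,\W\oplus\W',\Gamma)$, where $\g$ acts on $\W'$ through $f$ and $\Gamma\subset\U\oplus\U'$ is the graph of $a$. For $c_1:=(c,f^*c'-b)$, Equation \eqref{skeletalmor} gives
$$\dd c_1=(-\gamma,-f^*\gamma'-\delta b)=-(\gamma,a\gamma).$$
So $c_1$ is admissible. Take $E_1:=E(c_1)$, $s:=(\id,\mathrm{pr}_\W,0)$ and $\mu:=(f,\mathrm{pr}_{\W'},0)$. The cochains \eqref{b} of $s$ and $\mu$ are $0$ and $b$, as required.
\end{proof}

\begin{lem}\label{cylinder}
If $\mu_0,\mu_1\colon E\to E'$ satisfy $\Phi(\mu_0)=\Phi(\mu_1)$, then $Q(\mu_0)=Q(\mu_1)$.
\end{lem}

\begin{proof}
Let $E=E(c)$ and $\mu_i=(f,\varphi_i,k_i)$, with cochains $b_i$. The $\varphi_i$ agree on $\U$, and $b_1-b_0$ is a $\delta$-coboundary. Adding a map $\g\to\U'$ to $k_0$ does not change $\mu_0$, so we may assume $b_0=b_1$. This means
$$\dd(k_1-k_0)=(\varphi_1-\varphi_0)c .$$
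The action of $\g$ on $\V$ is $x\cdot(y,\bar w)=([x,y],\overline{x\cdot w+c(x,y)})$. So the last equation says that
$$h\colon\V\to\W',\qquad h(x,\bar w):=(k_1-k_0)x+(\varphi_1-\varphi_0)w$$
is $\g$-equivariant.

Let $Z$ be the ELA with frame $(\g,\W\oplus\V,\U\oplus0)$ and cochain $(c,0)$. The map $\sigma\colon\g\to\V$, $x\mapsto(x,0)$, satisfies $\dd\sigma=tc$. Hence
$$j_0:=\big(\id,(\id,0),0\big),\qquad j_1:=\big(\id,(\id,t),(0,\sigma)\big)$$
are morphisms $E\to Z$, both with vanishing cochain \eqref{b}. Both are sections of the weak equivalence $(\id,\mathrm{pr}_\W,0)\colon Z\to E$, so $Q(j_0)=Q(j_1)$. Now
$$\mu:=\big(f,\ (w,v)\mapsto\varphi_0w+hv,\ k_0\big)$$
is a morphism $Z\to E'$, with cochain $b_0$. It satisfies $\mu j_0=\mu_0$. It also satisfies $\mu j_1=\mu_1$, because $\varphi_0+ht=\varphi_1$ and $h\sigma+k_0=k_1$.
\end{proof}

Lemma \ref{span} shows that the induced functor is full. For faithfulness, let $\mu\colon E\to E''$ be a morphism and $s\colon E'\to E''$ a weak equivalence. Lemma \ref{span}, applied to $\Phi(s)^{-1}\Phi(\mu)$, gives a weak equivalence $s'$ and a morphism $\mu'$ with $\Phi(s\mu')=\Phi(\mu s')$. By Lemma \ref{cylinder}, $Q(s)^{-1}Q(\mu)=Q(\mu')Q(s')^{-1}$. Every morphism of the localization is therefore a fraction $Q(\mu)Q(s)^{-1}$.

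Suppose that two parallel fractions $Q(\mu_i)Q(s_i)^{-1}$, $i=0,1$, have the same image. Lemma \ref{span}, applied to the isomorphism $\Phi(s_1)^{-1}\Phi(s_0)$, gives weak equivalences $p_0,p_1$ with a common source and $\Phi(s_0p_0)=\Phi(s_1p_1)$. Then also $\Phi(\mu_0p_0)=\Phi(\mu_1p_1)$. By Lemma \ref{cylinder},
$$Q(\mu_i)Q(s_i)^{-1}=Q(\mu_ip_i)Q(s_ip_i)^{-1}$$
does not depend on $i$. The functor is faithful, and Theorem \ref{equivalence} is proved.
\end{proof}

We can now answer the question of \cite[Remark 3.15]{SW}. Two ELAs are \emph{weakly equivalent} if a zigzag of weak equivalences connects them.

\begin{cor}\label{answers}
\begin{enumerate}
\item[(1)] \emph{Classification.} Weak equivalence classes of ELAs correspond bijectively to isomorphism classes of triples of a Lie algebra $\g$, a vector space $\U$ and a class in $H^3(\g,\U)$. Weakly equivalent ELAs are joined by a single pair of weak equivalences $E\leftarrow E_1\to E'$. Both statements also hold within finite-dimensional objects.
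\item[(2)] \emph{Skeletalization.} An ELA is weakly equivalent to one with $t=0$ if and only if its anomaly class is a Koszul class.
\item[(3)] \emph{Strictification.} Every ELA $E$ is weakly equivalent to an $E'$ with $\cF(E')$ strict. One can choose $E'$ finite-dimensional if and only if $\cF(E)$ is equivalent to a finite-dimensional crossed module.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Theorem \ref{range} and Lemma \ref{span}. Part (2) follows from (1) and Example \ref{koszul}. For (3), recall that every class in $H^3(\g,\U)$ is the class of a crossed module \cite{KL}. Choose one with the invariants of $E$, and add to it the complex $\id\colon X\to X$ with zero brackets, where $\dim X=r[\gamma]$. The sum is strict and has the same invariants. It equals $\cF(E')$ for some $E'$ by Theorem \ref{range}, and $E'$ is weakly equivalent to $E$ by (1). If the crossed module is finite-dimensional, so is $E'$. The converse holds because $\cF$ takes weak equivalences to equivalences.
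\end{proof}

Action functionals require quadratic ELAs. With positive forms only Koszul classes occur, while indefinite forms allow more.

\begin{prop}
Let $\g$ and $\U$ be finite-dimensional, and let $[\gamma]\in H^3(\g,\U)$.
\begin{enumerate}
\item[(1)] For $\K=\R$, the class $[\gamma]$ is the anomaly class of a finite-dimensional positive quadratic ELA if and only if $\g$ has an invariant scalar product and $[\gamma]$ is a Koszul class.
\item[(2)] If $\g$ is nilpotent, then for some finite-dimensional $\U'$ the image of $[\gamma]$ in $H^3(\g,\U\oplus\U')$ is the anomaly class of a finite-dimensional quadratic ELA.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from Proposition \ref{positive}. For (2), realize $[\gamma]$ by a finite-dimensional $E(c)$. The Fitting null component of $\W$ is a direct summand containing $\U$ \cite[Chapter II]{Jac}. After projecting onto it, we may assume that $\g$ acts nilpotently on $\W$, hence on $\V$. So $X:=\W^*\oplus\V$ has a filtration $0=X_0\subset\dots\subset X_q=X$ by submodules with trivial successive quotients. Put $Z:=\bigoplus_{i\ge1}X/X_i$. The projections $X/X_i\to X/X_{i+1}$ define a surjection $X\oplus Z\to Z$ whose kernel $\U'$ is a trivial module.

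Put $Y:=\V\oplus Z$, and regard $c$ as a cochain for the frame
$$(\g,\ \W\oplus X\oplus Z\oplus Y^*,\ \U\oplus\U').$$
The two modules of the resulting ELA are $\W\oplus\W^*\oplus Y\oplus Y^*$ and $Y\oplus Y^*$. Both carry the invariant symmetric form given by duality.
\end{proof}

We do not determine which classes occur for indefinite forms and arbitrary $\g$. Two remarks close this section.

\begin{rem}\label{remLW}
Suppose that the action \eqref{actions} on $\W$ is trivial, so that $v\circ tw=-tw\circ v$. Then the anomaly in \eqref{F} reduces to $-u\circ\{v,z\}+\{u,v\}\circ z+v\circ\{u,z\}$. If it vanishes, $\eta(u,v):=-u\circ v$ satisfies
$$\eta(\{u,v\},z)+\eta(v,\{u,z\})=\eta(u,\{v,z\}),\qquad\eta(v,tw)=-\eta(tw,v)=v\ast w .$$
Apart from continuity, this is the definition of an infinitesimal adjustment in \cite{LW}. Conversely, such an $\eta$ on a crossed module gives an ELA with $[u,v]=\{u,v\}-t\eta(u,v)$ and trivial action on $\W$. A trivial module $\W$ retracts onto $\U$, so $\iota_\W[\gamma]=0$ exactly for the Koszul classes. The existence criterion of \cite{LW} is thus the case of a trivial module in Theorem \ref{range}(2).
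\end{rem}

\begin{rem}\label{remAdo}
The finiteness in Theorem \ref{range}(3) implies the theorem of Ado and Iwasawa, with control of dimensions. Let $\mathfrak h$ have dimension $n$, and let $z\neq0$ be central in it. Write $\mathfrak h$ as the extension of $\mathfrak q=\mathfrak h/\K z$ by a cocycle $\omega$. On $\g=\mathfrak q\times\K e$ take $\gamma=\omega\wedge e^*$, and choose a frame $(\g,\W,\K)$ with $\dim\W=r[\gamma]+1$ and a solution of $\dd c=-\gamma$. Then $k:=-c(\cdot,e)$ satisfies $x\cdot ky-y\cdot kx-k[x,y]=\omega(x,y)$ on $\mathfrak q$. Hence
$$(x+\lambda z)\cdot(w,\tau):=\big(x\cdot w+\tau(kx+\lambda),\,0\big)$$
is a representation of $\mathfrak h$ on $\W\oplus\K$ in which $z$ acts non-trivially. Adding at most $n$ such modules to the adjoint one gives a faithful module. So a bound $r\le R(n)$ for $\dim\g=n$ and $\U=\K$ gives every $n$-dimensional Lie algebra a faithful module of dimension at most $n(R(n)+3)$.
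\end{rem}

\appendix
\section{Abelian Lie algebras and the two classifications}

We first compute $r$ in a case where no non-zero class is a Koszul class.

\begin{prop}
Let $\g$ be abelian and finite-dimensional, $\U=\K$ and $\gamma\in\Lambda^3\g^*$. Then $r[\gamma]$ is the least codimension of a subspace $S\subset\g$ with $\gamma(S,S,\g)=0$.
\end{prop}

\begin{proof}
Let $\dd c=-\gamma$, and let $\rho\colon\W\to\K$ be a linear retraction. Then
$$\gamma(x,y,z)=\rho(y\cdot c(x,z))-\rho(x\cdot c(y,z)).$$
Let $S$ be the kernel of the map $\g\to(\W/\U)^*$ which sends $x$ to $\bar w\mapsto\rho(x\cdot w)$. It has codimension at most $\dim\W/\U$, and $\gamma(S,S,\g)=0$.

Conversely, given $S$, let $\lambda_1,\dots,\lambda_q$ be a basis of its annihilator. Each 2-form $\gamma(\cdot,\cdot,z)$ vanishes on $S\times S$, so there are bilinear forms $\alpha_j$ with
$$-\gamma(x,y,z)=\textstyle\sum_j\big(\lambda_j(x)\alpha_j(y,z)-\lambda_j(y)\alpha_j(x,z)\big).$$
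Take $\W=\K\oplus\operatorname{span}(p_1,\dots,p_q)$ with $x\cdot p_j=\lambda_j(x)\in\K$, and $c=\sum_j\alpha_jp_j$.
\end{proof}

\begin{exa}
For $\g=\K^3$ and $\gamma=-\det$ we get $r=2$. Explicitly, take $x\cdot p_j=x_j$ for $j=1,2$ and
$$c(y,z)=(y_2z_3-y_3z_2)\,p_1+y_3z_1\,p_2 .$$
This ELA has $\dim\W=3$ and $\dim\V=5$, and no smaller one has the same invariants. No crossed module with these invariants has an infinitesimal adjustment. For the sum of $q$ determinants on $(\K^3)^q$, the subspace $S$ projects to at most a line in each factor, so $r=2q$.
\end{exa}

\begin{exa}
We apply Theorem \ref{structure} to the situation of \cite[Proposition A.3]{SW}. There $\g=\R^2$ is abelian with coordinates $x,y$, the module $\fri=\W/\U$ is two-dimensional with weights $\pm x$, and $\U=\R$. The weights of $\fri$ are non-zero, so $\W=\U\oplus\fri$ and $\Ext^1_\g(\g,\fri)=0$. Hence $\cE(T)=S^2\g^*$. The group $\Aut(T)$ acts by non-zero scalars and by the substitutions $x\mapsto\pm x$, $y\mapsto By+Cx$ with $B\ne0$. The orbits are those of
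$$0,\qquad x^2,\qquad xy,\qquad y^2,\qquad y^2+x^2,\qquad y^2-x^2 .$$
They are distinguished by the rank, the sign of the discriminant and the restriction to the line $x=0$. There are thus six isomorphism classes: the five listed in \cite{SW}, and the one given by the zero form.
\end{exa}

\begin{thebibliography}{99}

\bibitem{BC} Baez, John; Crans, Alissa. \emph{Higher-dimensional algebra VI: Lie 2-algebras.} Theory Appl. Categ. \textbf{12} (2004), 492--538.

\bibitem{Bir} Birkhoff, Garrett. \emph{Representability of Lie algebras and Lie groups by matrices.} Ann. of Math. \textbf{38} (1937), 526--532.

\bibitem{BH} Bonezzi, Roberto; Hohm, Olaf. \emph{Leibniz gauge theories and infinity structures.} Commun. Math. Phys. \textbf{377} (2020), 2027--2077.

\bibitem{BKS} Borsten, Leron; Kim, Hyungrok; Saemann, Christian. \emph{$E_2L_\infty$-algebras, generalized geometry, and tensor hierarchies.} \texttt{arXiv:2106.00108}.

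\bibitem{Bou} Bourbaki, Nicolas. \emph{Groupes et alg\`ebres de Lie}, Chapitre I. Hermann, Paris, 1971.

\bibitem{Che} Chevalley, Claude. \emph{Th\'eorie des groupes de Lie}, Tomes II et III. Hermann, Paris, 1951 and 1955.

\bibitem{GZ} Gabriel, Peter; Zisman, Michel. \emph{Calculus of fractions and homotopy theory.} Springer, 1967.

\bibitem{GS} Gr\"utzmann, Melchior; Strobl, Thomas. \emph{General Yang--Mills type gauge theories for $p$-form gauge fields.} Int. J. Geom. Methods Mod. Phys. \textbf{12} (2015), 1550009.

\bibitem{Hoc} Hochschild, Gerhard. \emph{Cohomology classes of finite type and finite dimensional kernels for Lie algebras.} Amer. J. Math. \textbf{76} (1954), 763--778.

\bibitem{Iwa} Iwasawa, Kenkichi. \emph{On the representation of Lie algebras.} Jap. J. Math. \textbf{19} (1948), 405--426.

\bibitem{Jac} Jacobson, Nathan. \emph{Lie algebras.} Interscience, New York, 1962.

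\bibitem{KL} Kassel, Christian; Loday, Jean-Louis. \emph{Extensions centrales d'alg\`ebres de Lie.} Ann. Inst. Fourier \textbf{32} (1982), no. 4, 119--142.

\bibitem{LP} Lavau, Sylvain; Palmkvist, Jakob. \emph{Infinity-enhancing of Leibniz algebras.} \texttt{arXiv:1907.05752}.

\bibitem{LW} Ludewig, Matthias; Waldorf, Konrad. \emph{Classification of adjustments on central crossed modules.} \texttt{arXiv:2510.19607}.

\bibitem{NW} Neeb, Karl-Hermann; Wagemann, Friedrich. \emph{The second cohomology of current algebras of general Lie algebras.} \texttt{arXiv:math/0511260}.

\bibitem{Pir} Pirashvili, Teimuraz. \emph{On Leibniz homology.} Ann. Inst. Fourier \textbf{44} (1994), no. 2, 401--411.

\bibitem{Roy} Roytenberg, Dmitry. \emph{On weak Lie 2-algebras.} \texttt{arXiv:0712.3461}.

\bibitem{Str} Strobl, Thomas. \emph{Non-abelian gerbes and enhanced Leibniz algebras.} Phys. Rev. D \textbf{94} (2016), 021702.

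\bibitem{SW} Strobl, Thomas; Wagemann, Friedrich. \emph{Enhanced Leibniz algebras: structure theorem and induced Lie 2-algebra.} \texttt{arXiv:1901.01014}.

\bibitem{TD} Tellez-Dominguez, Roberto. \emph{Chern correspondence for higher principal bundles.} \texttt{arXiv:2310.12738}.

\end{thebibliography}
\end{document}
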